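\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\X}{\mathcal X}

\begin{document}
\title{Monolithic modules over polycyclic group algebras, quantum groups and differential operator rings.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all polycyclic-by-finite groups $G$ and fields $K$ such that the injective hull of every simple $KG$-module is locally artinian. This completes work of Hall, Jategaonkar, Roseblade and Musson. The main tool is an iterated form of Musson's construction of monolithic modules. In characteristic 0, we also solve the same problem for quantized enveloping algebras, and for differential operator rings $R[\theta;\delta]$ over arbitrary commutative affine algebras.
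\end{abstract}

\section{Introduction}

A module with a simple essential submodule is called {\it monolithic}, and that submodule is its {\it lith}. Modules are left modules, and $K$ is a field. This paper concerns the following condition on a noetherian ring $A$.
$$(\diamond)\quad\mbox{All finitely generated monolithic $A$-modules have finite length.}$$
It says that injective hulls of simple modules are locally artinian. The condition first arose for group rings, in Hall's work on residual finiteness of soluble groups \cite{H}. Let $G$ be a polycyclic-by-finite group, and call $K$ {\it absolute} if it is algebraic over a finite field.

\medskip\noindent Property $(\diamond)$ is known to hold for these rings.
\begin{itemize}
\item[(A.1)] $KG$, when $K$ is absolute \cite{J1}, \cite{Ro}.
\item[(A.2)] Noetherian PI rings \cite{J2}, and so $KG$ when $G$ is abelian-by-finite.
\item[(A.3)] Noetherian domains of Krull dimension 1, \cite{M1}, \cite{CLP}.
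\item[(A.4)] $U(\fsl_2(\mathbb C))$, \cite{D}.
\end{itemize}
It is known to fail for these.
\begin{itemize}
\item[(B.1)] $KG$, when $K$ is not absolute and $G$ is not nilpotent-by-finite; see \cite{M1} and the survey in \cite{M}.
\item[(B.2)] The complex Weyl algebras $A_n$ for $n\ge2$, and $U(\fsl_2\times\fsl_2)$, \cite{St}.
\item[(B.3)] $R[\theta;\alpha]$, when $R$ is a commutative affine $K$-algebra, $\alpha$ is a $K$-automorphism, $K$ is uncountable or of characteristic 0, and some simple module is infinite dimensional \cite{BCM1}, \cite{BCM2}.
\end{itemize}
The group algebras left undecided are those of nilpotent-by-finite groups over non-absolute fields, such as $\mathbb C$. (In \cite[\S1.3]{BCM1}, (B.1) is quoted with ``abelian'' in place of ``nilpotent''. The Heisenberg group shows that this is too strong.) The parallel problem for nilpotent Lie algebras was solved by Hatipo\u{g}lu and Lomp \cite{HL}. For differential operator rings $R[\theta;\delta]$, classifications were given for $R=K[x]$ in \cite{CHL} and for $R=\mathbb C[x,y]$ in \cite{SV}.

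\medskip\noindent We prove the following. Here $H$ is the integral Heisenberg group, and $K$ has characteristic 0 in (C.2) and (C.3).
\begin{itemize}
\item[(C.1)] $KG$ has $(\diamond)$ if and only if $K$ is absolute, or $G$ has a subgroup of finite index isomorphic to $\Z^n$ or $H\times\Z^n$ (Theorem \ref{group}).
\item[(C.2)] If $\fg$ is semisimple and $q$ is not a root of unity, then $U_q(\fg)$ has $(\diamond)$ if and only if $\fg=\fsl_2$ (Theorem \ref{quantum}).
\item[(C.3)] If $R$ is commutative and affine, then $R[\theta;\delta]$ has $(\diamond)$ if and only if the Zariski closure of each trajectory of $\delta$ is a point, or a curve on which $\delta$ has no zeros (Theorem \ref{diff}).
\end{itemize}

The starting point is an idea of Musson \cite{M}. He places a simple module $A/J$ underneath $A/Ax$ by forming $A/Jx$, and proves that the extension is essential when certain linear equations have no solution in $A/J$. His argument needs a normal element which controls all submodules of $A/Ax$, and simple factor rings of $KG$ have no such element. We therefore apply the construction repeatedly, and follow the support of the resulting modules over a commutative subalgebra. Two steps with $x$ of the form $1-\theta$ raise the dimension of the support to 2. Further steps cut the support down to a curve which can carry no simple module. No assumption on the cardinality of $K$ is needed.

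\section{The construction.}

The first lemma is the form in which we use Musson's module, which is the case $I=0$, $V$ simple.

\begin{lemma}\label{div}
Let $A$ be a noetherian ring with $(\diamond)$, let $V$ be a module of finite length, and let $v\in V$. Suppose that $I$ is a left ideal with $Iv=0$, and that $x\in A$ is such that $ax\in I$ implies $a\in I$. Then $V$ has an essential extension $V'$ of finite length, containing an element $u$ with
$$Iu=0,\qquad xu=v.$$
\end{lemma}
\begin{proof}
Put $J=\ann_Av$ and $M=A/(I+Jx)$. The map $A/J\to M$ induced by $a\mapsto ax$ is injective. Indeed, if $(a-j)x\in I$ with $j\in J$, then $a-j\in I\subseteq J$. So the inclusion of $A/J\cong Av$ in the injective hull $E$ of $V$ extends to $M$. Let $u\in E$ be the image of the coset of 1, and set $V'=V+Au$. Since $E$ is a finite direct sum of injective hulls of simple modules, $V'$ has finite length.
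\end{proof}

Let $C$ be a commutative affine $K$-algebra. For a prime $\fp$ of $C$ we write $\dim\fp$ for the Krull dimension of $C/\fp$. For any $C$-module $M$, let $\Ass M$ be the set of primes of the form $\ann_Cw$ with $w\in M$. We use three standard facts. Primes minimal over $\ann_Cw$ belong to $\Ass M$. An element of $C$ lying in no member of $\Ass M$ acts injectively on $M$. If $M$ has a well-ordered ascending filtration, then each member of $\Ass M$ is associated to one of the factors.

Let $\Gamma$ be a group of $K$-automorphisms of $C$. We call a ring $B\supseteq C$ {\it $\Gamma$-finite over $C$} if $\Ass(M/M_0)$ lies in finitely many $\Gamma$-orbits whenever $M$ is a finitely generated $B$-module and $M_0$ is a finitely generated $C$-submodule. In the rest of this section we assume the following.
\begin{itemize}
\item[(1)] $A$ is a noetherian $K$-algebra containing $C$, and $A$ is flat as a right $C$-module.
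\item[(2)] $A=\sum_{\gamma\in\Gamma}A_\gamma$, where $A_\gamma=\{a\in A\mid ac=\gamma(c)a\mbox{ for all }c\in C\}$.
\item[(3)] $A[t]$ is $\Gamma$-finite over $C[t]$, where $t$ is a central indeterminate fixed by $\Gamma$.
\end{itemize}
Letting $t$ act as zero shows that $A$ is $\Gamma$-finite over $C$. Let $\X$ be the union of the sets $\Ass V$, over all simple $A$-modules $V$. Then $\Ass V\subseteq\X$ for every $V$ of finite length.

\begin{lemma}\label{climb}
Suppose that $A$ has $(\diamond)$, that $V$ has finite length, and that $\fp\in\Ass V$. Let $\theta\in A_\gamma$ act injectively on $V$. Assume that $1-\theta$ is not a zero divisor in $A$, and that the primes $\fp_k=\gamma^k(\fp)$, $k\in\Z$, are distinct. Then $V$ has an essential extension $V'$ of finite length such that some $\fp'\in\Ass V'$ is contained in infinitely many $\fp_k$. In particular $\dim\fp'>\dim\fp$.
\end{lemma}
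\begin{proof}
Choose $v\in V$ with $\ann_Cv=\fp$. Then $\ann_C\theta^iv=\fp_i$ for $i\ge0$. Lemma \ref{div}, with $I=0$, gives $V'$ and $u\in V'$ with $u=v+\theta u$.

Say that $w\in V'$ {\it vanishes at $k$} if $sw=0$ for some $s\in C\setminus\fp_k$. Such elements form an additive group, and if $w$ vanishes at $k$ then $\theta w$ vanishes at $k+1$. The $\fp_k$ are pairwise incomparable, since they have equal dimension. Hence $\theta^iv$ vanishes at $k$ if and only if $k\ne i$.

Suppose that $u$ vanishes at some $k<0$. From $u=v+\theta u$ it follows that $u$ vanishes at $k,k+1,\ldots,-1$. For $j\ge0$ we have
$$u=v+\theta v+\cdots+\theta^jv+\theta^{j+1}u,$$
and every term on the right except $\theta^jv$ vanishes at $j$. So $u$ does not vanish at $j$. Thus in all cases $\ann_Cu\subseteq\fp_k$ for infinitely many $k$. One of the finitely many primes minimal over $\ann_Cu$ is the required $\fp'$.
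\end{proof}

We need some facts about units. Let $B$ be a commutative affine domain over $K$, and let $F$ be the algebraic closure of $K$ in its field of fractions. Then $[F:K]$ is finite, and the group $B^\times/(B^\times\cap F)$ is finitely generated \cite{Sa}. Write $r(B)$ for its rank. If $x\in B$ is transcendental over $K$, and $f(x)$ is a unit for $n$ distinct monic irreducible polynomials $f$ over $K$, then $r(B)\ge n$.

\begin{lemma}\label{units}
If $B$ has dimension 1, then $\operatorname{Aut}_KB$ has a subgroup $\Sigma$ of finite index such that $\sigma(b)/b\in F$ for all $\sigma\in\Sigma$ and $b\in B^\times$.
\end{lemma}
\begin{proof}
Only finitely many places of the function field of $B$ over $K$ have a valuation ring not containing $B$. These are permuted by $\operatorname{Aut}_KB$. Let $\Sigma$ be the subgroup fixing each of them. The divisor of a unit $b$ is supported on these places, so $\sigma(b)/b$ has neither zeros nor poles.
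\end{proof}

\begin{lemma}\label{curve}
Suppose that $\dim\fq=1$, and that $B=C/\fq$ contains an element $x$, transcendental over $K$, such that $x$ and $1-x$ are units. Then $\fq\notin\X$.
\end{lemma}
\begin{proof}
If $\sigma\in\Sigma$, then $\sigma(x)=\alpha x$ and $1-\alpha x=\beta(1-x)$ with $\alpha,\beta\in F$. Hence $\sigma(x)=x$. So $x$ has a finite orbit under $\operatorname{Aut}_KB$. Some elementary symmetric function of this orbit is transcendental over $K$. Lift it to $z\in C$. Then $\gamma(z)\equiv z\bmod\fq$ for all $\gamma\in\Gamma$ which stabilize $\fq$.

Suppose that $V=Av$ is simple and $\ann_Cv=\fq$. By (2), the elements $w\in V$ with $\dim_KCw<\infty$ form a submodule. It does not contain $v$, so it is zero. For $\fq'$ in the orbit of $\fq$, put $V(\fq')=\{w\in V\mid\fq'w=0\}$. Then $A_\gamma V(\fq')\subseteq V(\gamma\fq')$, so $V$ is the sum of the $V(\fq')$. The sum is direct: if $\fq_0,\ldots,\fq_m$ are distinct members of the orbit, then $V(\fq_0)\cap\sum_{i>0}V(\fq_i)$ is killed by $\fq_0+\fq_1\cdots\fq_m$, which has finite codimension in $C$.

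Define $\phi:V\to V$ to be multiplication by $\gamma(z)$ on $V(\gamma\fq)$. This is well defined by the choice of $z$. For $a\in A_\eta$ and $w\in V(\gamma\fq)$ we have
$$\phi(aw)=\eta\gamma(z)\,aw=a\,\gamma(z)w=a\phi(w),$$
so $\phi$ is an $A$-endomorphism. For nonzero $f\in K[t]$ we have $f(\phi)v=f(z)v\ne0$, so $f(\phi)$ is invertible by Schur's lemma.

Make $V$ an $A[t]$-module with $t$ acting as $\phi$. Then $C[t]v=Cv$. A prime of $C[t]$ contains at most one monic irreducible $f\in K[t]$, and this $f$ depends only on its $\Gamma$-orbit. So by (3), all but finitely many such $f$ act injectively on $V/Cv$. For these $f$ we get $f(\phi)^{-1}v\in Cv$, which means that $f(z)$ is a unit modulo $\fq$. This contradicts the finiteness of $r(B)$.
\end{proof}

\begin{theorem}\label{main}
Assume {\rm(1)--(3)}. If $A$ has $(\diamond)$, then $\dim\fp\le1$ for every $\fp\in\X$.
\end{theorem}
\begin{proof}
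Suppose not, and choose $\fp\in\X$ such that $d=\dim\fp$ is minimal subject to $d\ge2$. Let $V$ be simple, with $v\in V$ and $\ann_Cv=\fp$. The integer $r(C/\fq)$ depends only on the $\Gamma$-orbit of $\fq$. So by (3) there is an $n\ge2$ with $r(C/\fq)<n$ for all $\fq\in\Ass(V/Cv)$.

Take a Noether normalization $K[x,y,z_3,\ldots,z_d]\subseteq C/\fp$. Choose distinct monic irreducible polynomials $f_1=x$, $f_2=x-1$, $f_3,\ldots,f_n$ in $K[x]$. Let $\rho\in C$ be a lift of the irreducible polynomial $yf_1\cdots f_n-1$, and let $\fq/\fp$ be a prime of $C/\fp$ lying over the ideal that this polynomial generates. Then $\dim\fq=d-1$, so $\fq$ is minimal over $\fp+C\rho$. In $C/\fq$ the element $x$ is transcendental and the $f_i$ are units. Hence $r(C/\fq)\ge n$, and
\begin{equation}\label{notass}
\fq\notin\Ass(V/Cv).
\end{equation}
Also $\fq\notin\X$. This follows from the choice of $d$ if $d>2$, and from Lemma \ref{curve} if $d=2$.

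By flatness, right multiplication by $\rho$ is injective on $A/A\fp$. So Lemma \ref{div}, with $I=A\fp$, gives a module $V'\supseteq V$ of finite length and $u\in V'$ with
$$\fp u=0,\qquad\rho u=v.$$
The image of $u$ in $V'/V$ is killed by $\fp+C\rho$. If its annihilator were contained in $\fq$, then $\fq$ would be minimal over it, and would belong to $\X$. Thus $su\in V$ for some $s\in C\setminus\fq$. The image of $su$ in $V/Cv$ is also killed by $\fp+C\rho$. By (\ref{notass}), the same argument gives $s'\in C\setminus\fq$ and $c\in C$ with $s'su=cv$. Multiplying by $\rho$ yields $s's-\rho c\in\fp$. Therefore $s's\in\fq$, a contradiction.
\end{proof}

\section{Crossed products.}

Assumption (3) is checked by means of the next lemma, a version of the generic freeness argument of Hall \cite{H}.

\begin{lemma}\label{finite}
Let $C\subseteq B\subseteq B'$ be rings, with $B$ noetherian and $\Gamma$-finite over $C$. Then $B'$ is $\Gamma$-finite over $C$ in each of the following cases.
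\begin{itemize}
\item[(a)] $B'$ is a finitely generated left $B$-module.
\item[(b)] $B'$ is generated by $B$ and $\theta$, or by $B$ and $\theta^{\pm1}$, where $\theta B=B\theta$, and for some $\gamma\in\Gamma$ we have $\theta c=\gamma(c)\theta$ for all $c\in C$.
\end{itemize}
\end{lemma}
\begin{proof}
Case (a) is clear. For (b), let $M$ be a finitely generated $B'$-module and $M_0$ a finitely generated $C$-submodule. Choose a finitely generated $B$-submodule $M_1\supseteq M_0$ which generates $M$. For $n\ge1$ put
$$M_n=\sum_{0\le i<n}\theta^iM_1,\qquad Y_n=\{m\in M_1\mid\theta^nm\in M_n\}.$$
The $Y_n$ form an ascending chain of $B$-submodules of $M_1$, so only finitely many are distinct. Multiplication by $\theta^n$ shows that $\Ass(M_{n+1}/M_n)=\gamma^n\Ass(M_1/Y_n)$. Hence, with $M^+=\bigcup M_n$, the set $\Ass(M^+/M_0)$ lies in finitely many orbits.

If $B'$ is generated by $B$ and $\theta$, then $M=M^+$. Otherwise $M=\bigcup_{n\ge0}\theta^{-n}M^+$. The associated primes of $\theta^{-n}M^+/\theta^{1-n}M^+$ are translates of those of $M^+/\theta M^+$, and this is a quotient of the $B$-module $M_1$. The result follows.
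\end{proof}

Let $A=C*G=\bigoplus_{g\in G}C\bar g$ be a crossed product, with $G$ polycyclic-by-finite and $K$ central. Let $\Gamma$ be the image of $G$ in $\operatorname{Aut}_KC$. Then (1) and (2) hold. Since $G$ has a finite subnormal series with finite or infinite cyclic factors, Lemma \ref{finite} applied to $C[t]*G$ gives (3).

\begin{proposition}\label{orbit}
If $C*G$ has $(\diamond)$, then every maximal ideal $\fm$ of $C$ contains a prime $\fp$ such that $\dim\fp\le1$ and the $G$-orbit of $\fp$ is finite.
\end{proposition}
\begin{proof}
A subgroup of $G$ which contains a positive power of every element has finite index. This follows by induction on the Hirsch length, factoring out an infinite free abelian normal subgroup. So a prime with infinite $G$-orbit has infinite $\langle g\rangle$-orbit for some $g\in G$. Such a $g$ has infinite order. Thus $1-\bar g$ is not a zero divisor, because no nonempty finite subset of $G$ is stable under multiplication by $g$. Since $\bar g$ is a unit, Lemma \ref{climb} applies with $\theta=\bar g$. Hence any member of $\X$ with infinite orbit has a conjugate which properly contains another member of $\X$.

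Now $A/A\fm\ne0$, and $\fm$ is associated to any simple quotient of this module. So $\fm\in\X$. If its orbit is finite, take $\fp=\fm$. Otherwise some conjugate of $\fm$ properly contains a prime $\fp'\in\X$. By Theorem \ref{main}, $\dim\fp'=1$ and $\fp'$ properly contains no member of $\X$, nor does any conjugate of $\fp'$. So the orbit of $\fp'$ is finite, and we take $\fp$ to be a conjugate of $\fp'$ inside $\fm$.
\end{proof}

\section{Group algebras.}

Let $H=\langle x,y\mid[x,y]\mbox{ is central}\rangle$. Our principal result is the following.

\begin{theorem}\label{group}
Let $G$ be a polycyclic-by-finite group and $K$ a field. Then $KG$ has $(\diamond)$ if and only if $K$ is absolute, or $G$ has a subgroup of finite index isomorphic to $\Z^n$ or to $H\times\Z^n$ for some $n\ge0$.
\end{theorem}

Property $(\diamond)$ passes to factor rings. If $N$ is a normal subgroup of finite index in $G$, then $KG$ has $(\diamond)$ if and only if $KN$ does, by \cite[Proposition 2.2]{BCM1}. Taking normal cores, the same is true for any subgroup of finite index.

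\begin{lemma}\label{corank}
Suppose that $K$ is not absolute and that $KG$ has $(\diamond)$. If $N$ is a free abelian normal subgroup of $G$, then $G$ has a normal subgroup $G_1$ of finite index such that $N/C_N(G_1)$ is trivial or infinite cyclic.
\end{lemma}
\begin{proof}
The field $K$ contains $\Q$ or $\mathbb F_p(t)$, so there is an injective homomorphism $\chi:N\to K^\times$. Let $\fm$ be the kernel of the induced map $KN\to K$. Apply Proposition \ref{orbit} to $KG=KN*(G/N)$, to get $\fp\subseteq\fm$. If $\fp=\fm$, then the stabilizer of $\fm$ has finite index, and it centralizes $N$ since $\chi$ is injective.

Suppose that $B=KN/\fp$ has dimension 1. As $\chi$ factors through $B$, the group $N$ embeds in $B^\times$. Moreover the field $B\cap F$ embeds in $K$, and so equals $K$. By Lemma \ref{units} there is a normal subgroup $G_1$ of finite index which stabilizes $\fp$, and for which each $n\in N$ is an eigenvector in $B$. That is,
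$$gng^{-1}=c_n(g)\,n\quad\mbox{in }B,\qquad\mbox{where }c_n:G_1\to K^\times.$$
The map $n\mapsto c_n$ is a homomorphism with kernel $C_N(G_1)$. Suppose that $n_1,n_2$ are independent modulo this kernel. Then the monomials $n_1^an_2^b$ are eigenvectors for distinct characters, so they are linearly independent over $K$. This is impossible, since $B$ has transcendence degree 1. Finally $N/C_N(G_1)$ is torsion-free, because roots are unique in $N$.
\end{proof}

\begin{lemma}\label{lie}
Let $\fg$ be a non-abelian finite dimensional nilpotent Lie algebra over $\Q$. Suppose that in every quotient of $\fg$, each abelian ideal has dimension at most 1 modulo its intersection with the center. Then $\fg$ is the direct sum of the three dimensional Heisenberg algebra and an abelian Lie algebra.
\end{lemma}
\begin{proof}
Let $\fz$ be the center and $\fn$ a maximal abelian ideal. Since $\fg$ is nilpotent, $\fn$ is its own centralizer. So $\fn=\fz\oplus\Q y$ for some $y\neq0$, and nilpotence gives $[\fg,y]\subseteq\fz$. Thus $x\mapsto[x,y]$ embeds $\fg/\fn$ in $\fz$. If $\dim\fg/\fn=1$, the conclusion follows. In particular it follows when $\dim\fz=1$.

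Suppose that $[\fg,[\fg,\fg]]\ne0$, and factor out an ideal which is maximal among those not containing $[\fg,[\fg,\fg]]$. The quotient has a unique minimal ideal, so its center has dimension 1. It also satisfies the hypothesis and has class at least 3, contrary to the first paragraph. Hence $[\fg,\fg]\subseteq\fz$.

It remains to rule out elements $x_1,x_2$ which are independent modulo $\fn$. For such elements, $z_1=[x_1,y]$ and $z_2=[x_2,y]$ are independent, and
$$[x_1+by,\;x_2-ay]=[x_1,x_2]-az_1-bz_2.$$
So we may assume that $w=[x_1,x_2]$ is either zero or outside $\Q z_1+\Q z_2$. In $\fg/\Q w$, the images of $x_1,x_2$ and $\fz$ span an abelian ideal. The images of $z_1,z_2$ are still independent, so those of $x_1,x_2$ are independent modulo the center. This contradicts the hypothesis.
\end{proof}

For the positive direction we recall two facts. The first is a standard reduction, compare \cite[Proposition 1.6]{CLP}.

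\begin{lemma}\label{center}
Let $M$ be a finitely generated monolithic module over a noetherian ring $A$, and suppose that central elements $z_1,\ldots,z_m$ kill its lith. If $A/(z_1,\ldots,z_m)$ has $(\diamond)$, then $M$ has finite length.
\end{lemma}
\begin{proof}
For large $n$ we have $z_1^nM\cap\ann_Mz_1^n=0$, so $z_1^nM=0$. Each factor $\ann_Mz_1^{i+1}/\ann_Mz_1^i$ embeds in $\ann_Mz_1$. The latter is a monolithic $A/(z_1)$-module, and we use induction on $m$.
\end{proof}

The second fact is a case of the Krull dimension formula of \cite{BVO}. Let $F$ be any field, let $D=F[k^{\pm1}]$, and let $\sigma(k)=\lambda k$, where $\lambda\in F^\times$ is not a root of unity. Every maximal ideal of $D$ has an infinite $\sigma$-orbit. Hence for $0\ne a\in D$, the algebra generated by $D,X,Y$ subject to
\begin{equation}\label{gwa}
Xd=\sigma(d)X,\quad Yd=\sigma^{-1}(d)Y\quad(d\in D),\qquad YX=a,\quad XY=\sigma(a)
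\end{equation}
is a noetherian domain of Krull dimension 1. It has $(\diamond)$ by (A.3).

\medskip\noindent{\it Proof of Theorem \ref{group}.}
For sufficiency, by (A.1), (A.2) and the remark on finite index, we may take $G=H\times\Z^n$. Let $Z$ be the center of $G$. Endomorphisms of simple $KG$-modules are algebraic over $K$, \cite[\S9.4]{MR}. So each simple module is killed by a maximal ideal $\fm$ of $KZ$. The ring $KG/\fm KG$ is the quantum torus on $x^{\pm1},y^{\pm1}$ over the field $KZ/\fm$, with parameter the image of $[x,y]$. It is PI if the parameter is a root of unity. Otherwise it has the form (\ref{gwa}) with $a=1$. Now apply Lemma \ref{center}.

Conversely, suppose that $K$ is not absolute and that $KG$ has $(\diamond)$. There is a finite series of normal subgroups of $G$ whose factors are finite or free abelian. Apply Lemma \ref{corank} to each free abelian factor, inside the appropriate quotient of $G$. Since $\operatorname{Aut}\Z$ is finite, the series can be refined so that each factor is centralized by a subgroup of finite index. The intersection of these subgroups is nilpotent. This recovers (B.1), and we may now assume that $G$ is torsion-free nilpotent.

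Let $\fg$ be the rational Lie algebra of $G$ under the Mal'cev correspondence \cite[Chapter 6]{Se}. Quotients of $\fg$ correspond to torsion-free quotients of $G$. Their abelian ideals correspond to isolated abelian normal subgroups, and centers correspond to centers. In a torsion-free nilpotent group, an element centralized by a subgroup of finite index is central. So by Lemma \ref{corank}, either $\fg$ is abelian or it satisfies the hypothesis of Lemma \ref{lie}. Hence $\fg$ is the Lie algebra of $\Z^n$ or of $H\times\Z^n$, and $G$ is commensurable with that group. Every subgroup of finite index in $H\times\Z^n$ contains $\langle x^m,y^m\rangle\times(m\Z)^n$ for some $m\geq1$. This subgroup has finite index and is isomorphic to $H\times\Z^n$, which completes the proof.\hfill$\Box$

\section{Quantized enveloping algebras.}

Let $K$ have characteristic 0, and suppose that $q\in K^\times$ is not a root of unity. Let $\fg\ne0$ be a complex semisimple Lie algebra with simple roots $\alpha_i$. We define $U=U_q(\fg)$ over $K$ as in \cite[Chapter 4]{Ja}. Its generators are $E_i$, $F_i$, and $k_\mu$ for $\mu$ in the root lattice.

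\begin{theorem}\label{quantum}
The algebra $U_q(\fg)$ has $(\diamond)$ if and only if $\fg=\fsl_2$.
\end{theorem}

Let $C$ be the span of the $k_\mu$. Let $\Gamma$ be generated by the automorphisms $\gamma_i$, where $\gamma_i(k_\mu)=q^{(\mu,\alpha_i)}k_\mu$. Then $F_i\in U_{\gamma_i}$ and $E_i\in U_{\gamma_i^{-1}}$, so (2) holds. De Concini and Kac \cite[\S1.7]{DK} construct a filtration $\{U_{\le d}\}$, indexed by a lexicographically ordered monoid $\mathbb N^l$, with $U_{\le0}=C$. The algebra $\gr U$ is an iterated skew polynomial ring over $C$. Its variables commute with each other up to nonzero scalars, and each normalizes $C$ by an element of $\Gamma$. Moreover $U$ is a noetherian domain which is free over $C$, so (1) holds.

\begin{lemma}
Assumption {\rm(3)} holds for $U$.
\end{lemma}
\begin{proof}
By Lemma \ref{finite}, $(\gr U)[t]$ is $\Gamma$-finite over $C[t]$. Let $M$ be a finitely generated $U[t]$-module and $M_0$ a finitely generated $C[t]$-submodule. Enlarge $M_0$ to a finitely generated $C[t]$-submodule $M_1$ which generates $M$. The filtration of $M$ by the $U_{\le d}M_1$ is well ordered, and $\gr M$ is finitely generated over $(\gr U)[t]$. Now $\Ass(M/M_0)\subseteq\Ass(M_1/M_0)\cup\Ass(\gr M)$.
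\end{proof}

\begin{lemma}\label{ore}
In any $U$-module, the elements killed by a power of $F_i$ form a submodule.
\end{lemma}
\begin{proof}
It suffices to show that for each generator $a$ and each $m$, we have $F_i^na\in UF_i^m$ for large $n$. This is clear for $k_\mu$, for $F_i$, and for $E_j$ with $j\ne i$. Also $F_i^nE_i\in UF_i^{n-1}$. For $j\ne i$, suppose that the Serre relation has degree $r$ in $F_i$. By induction it gives $F_i^nF_j\in\sum_{s<r}KF_i^sF_jF_i^{n-s}$ for all $n\ge r$.
\end{proof}

\noindent{\it Proof of Theorem \ref{quantum}.}
First let $\fg=\fsl_2$, and let $\Omega$ be the Casimir element. Since $U$ is an iterated Ore extension of $K[k^{\pm1}]$, endomorphisms of its simple modules are algebraic over $K$, \cite[\S9.4]{MR}. So each simple module is killed by $f(\Omega)$ for some irreducible polynomial $f$. The ring $U/(f(\Omega))$ has the form (\ref{gwa}) over the field $K[\Omega]/(f(\Omega))$, with $\lambda=q^{-2}$. Thus $U$ has $(\diamond)$ by Lemma \ref{center}.

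Now suppose that $\fg$ has rank at least 2 and that $U$ has $(\diamond)$. Put $q_i=q^{(\alpha_i,\alpha_i)/2}$. Let $L=Uv$ be the simple highest weight module with $k_{\alpha_i}v=q_i^{-1}v$ for all $i$. In terms of $q_i$-integers,
$$E_iF_i^nv=-[n]^2F_i^{n-1}v,$$
so $F_i^nv\ne0$ for all $n$. By Lemma \ref{ore}, each $F_i$ acts injectively on $L$, and hence on every essential extension of $L$.

The maximal ideal $\fm=\ann_Cv$ has an infinite $\langle\gamma_1\rangle$-orbit. Lemma \ref{climb}, with $\theta=F_1$, gives an essential extension $V$ of $L$ of finite length, and a prime $\fp\in\Ass V$ contained in infinitely many $\gamma_1^j(\fm)$. By Theorem \ref{main}, $\dim\fp=1$. So $\fp$ is the intersection of these maximal ideals.

Choose $\mu$ with $(\mu,\alpha_1)=0$ and $(\mu,\alpha_2)\ne0$. For some $c\in K^\times$ the element $k_\mu-c$ lies in $\fm$. It is fixed by $\gamma_1$, so it lies in $\fp$. Then $\gamma_2^j(\fp)$ contains $q^{j(\mu,\alpha_2)}k_\mu-c$, and so the primes $\gamma_2^j(\fp)$ are distinct. Applying Lemma \ref{climb} to $V$ with $\theta=F_2$ gives a member of $\X$ of dimension at least 2. This contradicts Theorem \ref{main}.\hfill$\Box$

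\section{Differential operator rings.}

Let $R$ be a commutative affine algebra over a field $K$ of characteristic 0, and let $\delta$ be a $K$-linear derivation of $R$. Put $S=R[\theta;\delta]$, where $\theta r=r\theta+\delta(r)$. For a prime $\fq$, the largest $\delta$-stable ideal $\fq_\delta$ contained in $\fq$ is again prime. When $\fm$ is maximal, $\fm_\delta$ defines the Zariski closure of the trajectory of $\delta$ through $\fm$. In this section associated primes are taken in $R$.

\begin{theorem}\label{diff}
The ring $S$ has $(\diamond)$ if and only if, for every maximal ideal $\fm$ of $R$, the ring $R/\fm_\delta$ is $\delta$-simple and has dimension at most 1.
\end{theorem}

Parts of the necessity were obtained in \cite{CHL} and \cite{SV}, where $\delta$-primitive and $\delta$-simple rings are studied. We give a complete proof. The next lemma takes the place of Lemma \ref{curve}.

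\begin{lemma}\label{kash}
Let $\fq$ be a prime of $R$ which is not $\delta$-stable. If $\fq$ is maximal, then $S/S\fq$ is simple. Otherwise $\fq$ is not associated to any $S$-module of finite length.
\end{lemma}
\begin{proof}
We have $S/S\fq=\bigoplus_{i\geq0}\theta^i(R/\fq)$. Choose $y\in\fq$ with $\delta(y)\notin\fq$. Multiplication by $y$ takes an element with leading term $\theta^nr$, $n>0$, to one with leading term $-n\theta^{n-1}\delta(y)r$. So every nonzero submodule meets $R/\fq$ nontrivially. This proves the first statement. It also shows that a simple module with associated prime $\fq$ is isomorphic to $S/S\fq$. If $\fq$ is properly contained in a maximal ideal $\fm$, then $S\fm/S\fq$ is a proper nonzero submodule. The second statement follows.
\end{proof}

\noindent{\it Proof of Theorem \ref{diff}.}
Suppose that $S$ has $(\diamond)$. Factoring out $\fm_\delta S$, we may assume that $R$ is a domain and $\fm_\delta=0$. We may also assume that $\fm\ne0$. Then $L=S/S\fm$ is simple, and its generator $v=1+S\fm$ is not in $\theta L$. By Lemma \ref{div} there is an essential extension $V'$ of $L$ of finite length, and $u\in V'$ with $\theta u=v$. The ideal $I=\{r\in R\mid ru\in L\}$ is $\delta$-stable, and $(Su+L)/L\cong R/I$, with $\theta$ acting as $\delta$.

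If $I\ne0$, choose $r\in I\setminus\fm$. Each element of $L$ is killed by a power of $\fm$, so $r$ acts bijectively on $L$. Hence $r(u-\ell)=0$ for some $\ell\in L$. The elements of $V'$ killed by a power of $r$ form an $S$-submodule. It meets $L$ trivially, so it is zero. Thus $u\in L$, contradicting $v\notin\theta L$. So $I=0$, and the $S$-module $R$ has finite length. The powers of a nonzero proper $\delta$-stable ideal would form a strictly descending chain of submodules. Therefore $R$ is $\delta$-simple.

Now $R$ is a simple $S$-module, and its field of fractions is an essential extension. Let $\rho\in R$ be a nonzero non-unit, and let $\fq$ be a prime minimal over $\rho$. Then $S\rho^{-1}/R$ has finite length and contains $R\rho^{-1}/R\cong R/R\rho$. So $\fq$ is associated to it, and is maximal by Lemma \ref{kash}. Since $\fq$ has height 1 in the affine domain $R$, we get $\dim R=1$.

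Conversely, assume the condition on $R$. Let $M$ be a finitely generated monolithic module with lith $V$. Choose $v\in V$ with prime annihilator $\fq$ in $R$, and put $\fp=\fq_\delta$. Then $\fp S=S\fp$ kills $V$. We claim that $\fp=\fm_\delta$ for some maximal ideal $\fm$.

This is clear if $\fq$ is maximal. Otherwise $\fq=\fp$ by Lemma \ref{kash}. The filtration of $V$ by the $R$-modules $\sum_{i\le n}\theta^iRv$ has factors $R/I_n$, where $\fp=I_0\subseteq I_1\subseteq\cdots$. Choose $f\notin\fp$ lying in every $I_n$ other than $\fp$. Then $V[f^{-1}]$ is a nonzero free $(R/\fp)[f^{-1}]$-module. So $\fm V\ne V$ for a maximal ideal $\fm\supseteq\fp$ with $f\notin\fm$. The submodule $\fm_\delta V$ is therefore zero, and the claim follows.

Put $\bar R=R/\fp$ and $\bar S=S/\fp S=\bar R[\theta;\delta]$. Then $\bar R$ is a field or a $\delta$-simple domain of dimension 1. In either case $\bar S$ is a noetherian domain of Krull dimension 1, by \cite{GW}. So a finitely generated $\bar S$-module has finite length if and only if it is torsion. By passing to the field of fractions of $\bar R$, we see that this happens if and only if it has finite rank over $\bar R$.

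The Rees ring of $\fp S$ is a differential operator ring over the Rees ring of $\fp$, and so is noetherian. Hence $\fp S$ has the Artin--Rees property, and $\fp^nM=0$ for some $n$. Set $M_i=\ann_M\fp^i$. By (A.3), $M_1$ has finite length, and so has finite rank over $\bar R$. If $b_1,\ldots,b_s$ generate $\fp^i$, then $m\mapsto(b_1m,\ldots,b_sm)$ embeds $M_{i+1}/M_i$ in $M_1^s$ as an $R$-module. Thus each $M_{i+1}/M_i$ has finite rank over $\bar R$, and hence finite length over $\bar S$. So $M=M_n$ has finite length.\hfill$\Box$

\section{Remarks and Problems.}

\begin{itemize}
\item[(a)] Theorem \ref{group} is not the Mal'cev translation of the Lie algebra result. By \cite{HL}, the enveloping algebra of a complex nilpotent Lie algebra with an abelian ideal of codimension 1 has $(\diamond)$. However, if $\sigma\in GL_n(\Z)$ is unipotent and $K$ is not absolute, then $K[\Z^n\rtimes_\sigma\Z]$ has $(\diamond)$ only when $\sigma-1$ has rank at most 1.
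\item[(b)] Proposition \ref{orbit} gives a necessary condition for every crossed product $C*G$. It is not sufficient, as it says nothing when $C=K$. Does $C*G$ have $(\diamond)$ precisely when all its primitive factor rings have Krull dimension at most 1?
\item[(c)] Theorem \ref{main} depends on the presence of the subalgebra $C$. Suppose that $A$ is a primitive affine noetherian algebra of finite Gelfand--Kirillov dimension, and that $A$ has $(\diamond)$. Must $A$ have Krull dimension at most 1?
\end{itemize}

\begin{thebibliography}{BCM2}
\bibitem[BVO]{BVO} V. Bavula and F. Van Oystaeyen, Krull dimension of generalized Weyl algebras and iterated skew polynomial rings: commutative coefficients, J. Algebra 208 (1998), 1--34.
\bibitem[BCM1]{BCM1} K. Brown, P. A. A. B. Carvalho and J. Matczuk, Simple modules and their essential extensions for skew polynomial rings, arXiv:1705.06596.
\bibitem[BCM2]{BCM2} K. Brown, P. A. A. B. Carvalho and J. Matczuk, Property $(\diamond)$ for Ore extensions of small Krull dimension, arXiv:2403.09239.
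\bibitem[CHL]{CHL} P. A. A. B. Carvalho, C. Hatipo\u{g}lu and C. Lomp, Injective hulls of simple modules over differential operator rings, arXiv:1211.2592.
\bibitem[CLP]{CLP} P. A. A. B. Carvalho, C. Lomp and D. Pusat-Yilmaz, Injective modules over down-up algebras, arXiv:0906.2930.
\bibitem[D]{D} R. P. Dahlberg, Injective hulls of simple $\mathrm{sl}(2,\mathbb C)$ modules are locally Artinian, Proc. Amer. Math. Soc. 107 (1989), 35--37.
\bibitem[DK]{DK} C. De Concini and V. G. Kac, Representations of quantum groups at roots of 1, Progr. Math. 92, Birkh\"auser, 1990, 471--506.
\bibitem[GW]{GW} K. R. Goodearl and R. B. Warfield, Krull dimension of differential operator rings, Proc. London Math. Soc. (3) 45 (1982), 49--70.
\bibitem[H]{H} P. Hall, On the finiteness of certain soluble groups, Proc. London Math. Soc. (3) 9 (1959), 595--622.
\bibitem[HL]{HL} C. Hatipo\u{g}lu and C. Lomp, Injective hulls of simple modules over finite dimensional nilpotent complex Lie superalgebras, arXiv:1108.3277.
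\bibitem[Ja]{Ja} J. C. Jantzen, Lectures on Quantum Groups, Amer. Math. Soc., 1996.
\bibitem[J1]{J1} A. V. Jategaonkar, Integral group rings of polycyclic-by-finite groups, J. Pure Appl. Algebra 4 (1974), 337--343.
\bibitem[J2]{J2} A. V. Jategaonkar, Jacobson's conjecture and modules over fully bounded Noetherian rings, J. Algebra 30 (1974), 103--121.
\bibitem[MR]{MR} J. C. McConnell and J. C. Robson, Noncommutative Noetherian Rings, Amer. Math. Soc., 2001.
\bibitem[M1]{M1} I. M. Musson, Injective modules for group rings of polycyclic groups II, Quart. J. Math. Oxford (2) 31 (1980), 449--466.
\bibitem[M]{M} I. M. Musson, Finitely generated, non-artinian monolithic modules, arXiv:1104.1366.
\bibitem[Ro]{Ro} J. E. Roseblade, Applications of the Artin--Rees lemma to group rings, Sympos. Math. 17 (1976), 471--478.
\bibitem[Sa]{Sa} P. Samuel, \`A propos du th\'eor\`eme des unit\'es, Bull. Sci. Math. (2) 90 (1966), 89--96.
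\bibitem[SV]{SV} A. Sant'Ana and R. Vinciguerra, On cyclic essential extensions of simple modules over differential operator rings, J. Algebra Appl. 18 (2019).
\bibitem[Se]{Se} D. Segal, Polycyclic Groups, Cambridge University Press, 1983.
\bibitem[St]{St} J. T. Stafford, Non-holonomic modules over Weyl algebras and enveloping algebras, Invent. Math. 79 (1985), 619--638.
\end{thebibliography}
\end{document}
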